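\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\mb}{\mathbf}
\newcommand{\mr}{\mathrm}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ts}{\mathbf{T}_\mathrm{s}}
\newcommand{\Trel}{\mathbf{T}_\mathrm{r}}
\newcommand{\Rr}{\mathbf{R}_\mathrm{r}}
\newcommand{\Rd}{\mathbf{R}_\mathrm{d}}
\newcommand{\ns}{n_\mathrm{s}}
\newcommand{\nr}{n_\mathrm{r}}
\newcommand{\nd}{n_\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Large $n$ Statistics of Correlated Amplify-and-Forward MIMO Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short rigorous derivation of the large array behavior of all
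cumulants of the mutual information of the two-hop amplify-and-forward
MIMO relay channel with Kronecker correlated Rayleigh fading. The mean
is determined up to $\cO(n^{-1})$, the variance up to $\cO(n^{-2})$,
and the $p$th cumulant is shown to be $\cO(n^{2-p})$, so that the
mutual information is asymptotically Gaussian. This is the theorem that
Wagner, Rankov and Wittneben obtained by the replica method, with
necessary corrections to its printed formulas and with the boundedness
of the covariance matrices made explicit. The proof writes the mutual
information in terms of a block matrix that is affine in the channels
and interpolates between this matrix and a deterministic one. Along the
interpolation the mean is found by completing a square and the variance
by solving a $4\times4$ Riccati equation. No stability analysis of the
fixed point equations is needed.
\end{abstract}

\section{Introduction}
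An amplify-and-forward (AF) relay extends the range of a wireless link
by retransmitting a linear function of what it receives. When all
terminals have several antennas, the mean of the resulting mutual
information gives the ergodic rate, and its fluctuations give the
outage probability. Both are harder to evaluate than for a single hop,
since the signal passes through a product of two random matrices and
the relay noise passes through one of them.

We first recall what is known for large arrays. For the correlated
point-to-point channel, Moustakas et al.\ \cite{mss} computed the
cumulants by the replica method. Hachem et al.\ \cite{hachem} proved
the corresponding central limit theorem, using Gaussian integration by
parts and the Poincar\'e--Nash inequality. Wagner, Rankov and Wittneben
\cite{wrw} carried the replica analysis over to the AF relay channel.
Their theorem gives the mean up to $\cO(n^{-1})$ and the variance up to
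$\cO(n^{-2})$, and states that all higher cumulants are $\cO(n^{-1})$.
Its derivation assumes replica symmetry and an analytic continuation in
the number of replicas. Rigorous first order results for AF channels
are given in \cite{hoydis}, and a central limit theorem for a product
channel without relay noise in \cite{zhangsong}.

The closest earlier work is that of Zhuang, Zhang, Xu and Song
\cite{zhuang}. They extend the method of \cite{hachem} to the channel
considered here and prove approximations of the mean, the variance and
the characteristic function, each with error $\cO(n^{-1})$. Their
analysis works directly with the resolvent of the two-hop covariance
matrix. It involves more than twenty families of auxiliary
deterministic quantities, and it treats the fixed point equations and
the regularity of the variance in separate appendices. Our expressions
for mean and variance are equivalent to theirs.

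The proof below combines three known ideas. The first is to replace a
polynomial in random matrices by a larger matrix that is affine in them
\cite{ht}. The second is to switch on the randomness gradually while
switching off its deterministic equivalent. In random matrix theory
this is the method of characteristics \cite{pastur,sw}, which has been
applied to products of resolvents, e.g., in \cite{ceh,re}; in spin
glass theory it is Guerra's interpolation \cite{guerra}. The third is
to obtain cumulants by iterating a Gaussian covariance identity
\cite{hps}, as done by Nourdin and Peccati \cite{np}. For smooth
functions of polynomials in the classical ensembles, large $n$
expansions are proven by Gaussian interpolation in \cite{parraud}, and
the decay of higher cumulants is proven by polynomial approximation in
\cite{cn}. We use none of the theorems of these papers. Our
contributions are the following:
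\begin{itemize}
\item We derive mean and variance from one interpolation and two
applications of Gronwall's inequality. Arbitrary, possibly singular and
noncommuting covariance matrices are present from the start. Uniqueness
of the fixed point and positivity of the determinants in the variance
come out as by-products.
\item We obtain all error orders asserted in \cite{wrw}. These include
the $\cO(n^{-2})$ error of the variance, which improves on
\cite{zhuang}, and the decay of the higher cumulants, which we sharpen
to $\cO(n^{2-p})$.
\item We identify the corrections that the printed statement in
\cite{wrw} requires (Section~\ref{sec:comparison}).
\end{itemize}

\section{The Relay Channel and its Mutual Information}
Source, relay and destination have $\ns$, $\nr$ and $\nd$ antennas, and
there is no direct link. The two hops are described by
\begin{equation}
\mb{H}_1=\Rr^{1/2}\mb{H}_{w,1}\Ts^{1/2},\qquad
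\mb{H}_2=\Rd^{1/2}\mb{H}_{w,2}\Trel^{1/2},
\end{equation}
where all entries of $\mb{H}_{w,1}\in\mathbb{C}^{\nr\times\ns}$ and
$\mb{H}_{w,2}\in\mathbb{C}^{\nd\times\nr}$ are independent, centered,
circularly symmetric complex Gaussian with unit variance. The
covariance matrices $\Ts,\Rr,\Trel,\Rd$ are deterministic and positive
semidefinite. As in \cite{wrw}, deterministic precoding and forwarding
matrices are absorbed into $\Ts$ and $\Trel$. With transmit power
$\rho>0$ and relay gain $\alpha>0$, the mutual information is
\begin{align}
I={}&\ln\det\left(\mb{I}+\frac{\alpha}{\nr}\mb{H}_2
\Big[\mb{I}+\frac{\rho}{\ns}\mb{H}_1\mb{H}_1^\mr{H}\Big]\mb{H}_2^\mr{H}\right)
-\ln\det\left(\mb{I}+\frac{\alpha}{\nr}\mb{H}_2\mb{H}_2^\mr{H}\right).
\label{eq:I}
\end{align}
Note that the second determinant is the first one at $\rho=0$.

We put $n=\nr$ and let $n\to\infty$ with $\rho$ and $\alpha$ fixed. The
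ratios among $\ns,\nr,\nd$ and the spectral norms $\|\cdot\|$ of the
four covariance matrices are assumed to stay bounded. The constants in
$\cO(\cdot)$ depend on the channel only through $\rho$, $\alpha$ and
these bounds. The bound on the norms is tacit in \cite{wrw} and
explicit in \cite{zhuang}. Section~\ref{sec:comparison} shows that it
cannot be dropped.

\section{Results}
For $s_i,t_i\geq0$, $i=1,2,3$, let $\mb{K}=\mb{I}+t_1\Rr$ and
$\mb{N}=\mb{I}+t_2\Trel\mb{K}$, and define
\begin{align*}
\bm{\Phi}_1&=\rho\Ts[\mb{I}+\rho s_1\Ts]^{-1},&
\bm{\Psi}_1&=t_2\Rr^{1/2}\mb{N}^{-1}\Trel\Rr^{1/2},\\
\bm{\Phi}_2&=\alpha\Rd[\mb{I}+\alpha s_2\Rd]^{-1},&
\bm{\Psi}_2&=\Trel^{1/2}\mb{K}\mb{N}^{-1}\Trel^{1/2},\\
\bm{\Phi}_3&=\alpha\Rd[\mb{I}+\alpha s_3\Rd]^{-1},&
\bm{\Psi}_3&=\Trel[\mb{I}+t_3\Trel]^{-1},
\end{align*}
as well as $\bm{\Xi}=\Rr^{1/2}\mb{N}^{-1}\Trel^{1/2}$. We write
$m_1=\ns$ and $m_2=m_3=\nr$.

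\begin{theorem}\label{thm}
The six equations
\begin{equation}\label{eq:fix}
m_it_i=\Tr\{\bm{\Phi}_i\},\qquad m_is_i=\Tr\{\bm{\Psi}_i\},\qquad i=1,2,3,
\end{equation}
have exactly one nonnegative solution. In terms of this solution, the
mutual information \eqref{eq:I} has the following properties.
\begin{itemize}
\item Its mean is $\cO(n)$, and $\E[I]=\mu+\cO(n^{-1})$ with
\begin{align}
\mu={}&\ln\det(\mb{I}+\rho s_1\Ts)+\ln\det(\mb{I}+\alpha s_2\Rd)
+\ln\det(\mb{I}+t_2\Trel+t_1t_2\Trel\Rr)\nonumber\\
&-\ln\det(\mb{I}+\alpha s_3\Rd)-\ln\det(\mb{I}+t_3\Trel)
-(\ns s_1t_1+\nr s_2t_2-\nr s_3t_3).\label{eq:mean}
\end{align}

\item Its variance is $\cO(1)$, and $\Var[I]=\sigma^2+\cO(n^{-2})$ with
\begin{equation}\label{eq:var}
\sigma^2=-\ln\Delta_1-\ln\Delta_2+2\ln\Delta_3\geq0.
\end{equation}
Here $\Delta_1=(1-v_{11})(1-v_{22})-w$, $\Delta_2=1-v_{33}$ and
$\Delta_3=1-v_{23}$ are positive, and
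\begin{equation}
v_{ij}=\frac{\Tr\{\bm{\Phi}_i\bm{\Phi}_j\}\Tr\{\bm{\Psi}_i\bm{\Psi}_j\}}{m_im_j},
\qquad
w=\frac{\Tr\{\bm{\Phi}_1^2\}\Tr\{\bm{\Phi}_2^2\}
(\Tr\{\bm{\Xi}\bm{\Xi}^\mr{H}\})^2}{\ns^2\nr^2}.
\end{equation}

\item For each $p\geq3$ its $p$th cumulant is $\cO(n^{2-p})$. It is
asymptotically Gaussian, in the sense that
$\E[f(I-\mu)]-\E[f(\sigma g)]\to0$ for every bounded continuous $f$,
where $g$ is standard normal. If $\Tr\{\Ts\}/n$, $\Tr\{\Rd\}/n$ and
$\Tr\{\Trel\Rr\}/n$ are bounded away from zero, then so is $\sigma$,
and $(I-\mu)/\sigma\to g$ in distribution.
\end{itemize}
\end{theorem}

\section{Mathematical Tools}
This section collects the elementary facts on cumulants and Gaussian
integrals that the proof uses. Beyond them we need only Brouwer's fixed
point theorem, the method of moments, and Gronwall's inequality in the
following form: if $\mb{y}(0)=\mb{0}$ and
$\|\dot{\mb{y}}\|\leq c\|\mb{y}\|+\epsilon$ on $[0,1]$, then
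$\|\mb{y}\|\leq\epsilon e^c$ there.

\subsection{Joint Cumulants}
For real random variables with finite moments, the joint cumulant
$\kappa_p(F_1,\ldots,F_p)$ is the value of
$\imath^{-p}\partial_{\lambda_1}\cdots\partial_{\lambda_p}
\ln\E[\exp(\imath\sum_k\lambda_kF_k)]$ at $\lambda=0$. Carrying out the
first derivative gives
\begin{equation}\label{eq:cum}
\kappa_p(F_1,\ldots,F_p)=\imath^{1-p}\,
\partial_{\lambda_2}\cdots\partial_{\lambda_p}
\frac{\E[F_1e_\lambda]}{\E[e_\lambda]}\bigg|_{\lambda=0},\qquad
e_\lambda=\exp\Big(\imath\sum_{k=2}^p\lambda_kF_k\Big).
\end{equation}
Cumulants are extended to complex variables by multilinearity. In
particular $\kappa_1=\E$, and $\kappa_2=\Cov$ involves no complex
conjugation. Expanding into moments shows that
\begin{equation}\label{eq:three}
\Cov[F_1F_2,F_3]=\kappa_3(F_1,F_2,F_3)
+\E[F_1]\Cov[F_2,F_3]+\E[F_2]\Cov[F_1,F_3].
\end{equation}

\subsection{Gaussian Integral Identities}
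Let $\mb{x},\mb{x}'$ be independent real standard Gaussian vectors and
$\mb{x}_\gamma=\gamma\mb{x}+\sqrt{1-\gamma^2}\,\mb{x}'$. All functions
in this subsection are smooth, and they and their derivatives grow at
most polynomially. Then
\begin{align}
\frac{d}{d\tau}\E[f(\tau,\sqrt{\tau}\mb{x})]
&=\E[(\cL f)(\tau,\sqrt{\tau}\mb{x})],\qquad
\cL\triangleq\partial_\tau+\tfrac12\nabla^2,\label{eq:heat}\\
\Cov[f(\mb{x}),h(\mb{x})]
&=\int_0^1\E[(\nabla f)(\mb{x}_\gamma)\cdot\nabla h(\mb{x})]\,d\gamma.
\label{eq:cov}
\end{align}
Both follow from the chain rule and the integration by parts formula
$\E[x_if(\mb{x})]=\E[\partial_if(\mb{x})]$. For \eqref{eq:cov},
differentiate $\E[f(\mb{x}_\gamma)h(\mb{x})]$ in $\gamma$; the terms
$\pm\gamma h\nabla^2f$ arising from $\mb{x}$ and $\mb{x}'$ cancel. We
also note the product rule
\begin{equation}\label{eq:product}
\cL(fh)=(\cL f)h+f\cL h+\nabla f\cdot\nabla h.
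\end{equation}

Let $F_1,\ldots,F_p$ be real functions of $\mb{x}$ and put
$\Gamma_k=(\nabla F_1)(\mb{x}_\gamma)\cdot\nabla F_k(\mb{x})$. With
$f=F_1$ and $h=e_\lambda$, identity \eqref{eq:cov} reads
\[
\frac{\E[F_1e_\lambda]}{\E[e_\lambda]}=\E[F_1]+\sum_{k=2}^p\imath\lambda_k
\int_0^1\frac{\E[\Gamma_ke_\lambda]}{\E[e_\lambda]}\,d\gamma
\]
for small $\lambda$. Differentiating in $\lambda_2,\ldots,\lambda_p$
and using \eqref{eq:cum} on both sides, we get for $p\geq2$
\begin{equation}\label{eq:recursion}
\kappa_p(F_1,\ldots,F_p)=\sum_{k=2}^p\int_0^1
\kappa_{p-1}(F_2,\ldots,F_{k-1},\Gamma_k,F_{k+1},\ldots,F_p)\,d\gamma.
\end{equation}
By multilinearity this also holds for complex functions.

\subsection{A Gaussian Block Matrix}
We use $4\times4$ block matrices with block sizes $\nd,\nr,\nr,\ns$.
Let $\mb{P}_j$ be the projector onto the $j$th block, let
$\langle\mb{A}\rangle=\Tr\{\mb{A}\}/n$, and pair the indices by
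$\bar1=2$, $\bar2=1$, $\bar3=4$, $\bar4=3$. All randomness is contained
in the skew-Hermitian matrix
\begin{equation}\label{eq:Z}
\mb{Z}=\frac{1}{\sqrt n}\begin{pmatrix}
\mb{0}&\mb{H}_{w,2}&\mb{0}&\mb{0}\\
-\mb{H}_{w,2}^\mr{H}&\mb{0}&\mb{0}&\mb{0}\\
\mb{0}&\mb{0}&\mb{0}&\mb{H}_{w,1}\\
\mb{0}&\mb{0}&-\mb{H}_{w,1}^\mr{H}&\mb{0}
\end{pmatrix}.
\end{equation}
The only products of two entries with nonzero mean are
$\E[Z_{qr}Z_{rq}]=-1/n$, for $q$ and $r$ in paired blocks. Hence, for
deterministic $\mb{A}$ and $\mb{B}$,
\begin{equation}\label{eq:wick}
\E[\mb{Z}\mb{A}\mb{Z}]=-\sum_{j}\langle\mb{P}_{\bar\jmath}\mb{A}\rangle\mb{P}_j,
\qquad
\E[\Tr\{\mb{A}\mb{Z}\}\Tr\{\mb{B}\mb{Z}\}]
=-\sum_{j}\langle\mb{P}_j\mb{A}\mb{P}_{\bar\jmath}\mb{B}\rangle.
\end{equation}
We regard $\mb{Z}$ as a linear function of a real standard Gaussian
vector. In these coordinates
$\nabla f\cdot\nabla h=\E'[\partial_{\mb{Z}'}f\,\partial_{\mb{Z}'}h]$
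and $\nabla^2f=\E'[\partial_{\mb{Z}'}^2f]$, where $\partial_{\mb{Z}'}$
is the derivative in the direction of an independent copy $\mb{Z}'$ and
$\E'$ averages over that copy. Both can therefore be evaluated by
\eqref{eq:wick}.

The norm of a $k\times l$ matrix with independent real standard
Gaussian entries exceeds $\sqrt k+\sqrt l+x$, $x>0$, with probability
at most $e^{-x^2/2}$ \cite[Theorem II.13]{ds}. Applied to real and
imaginary parts, this gives
\begin{equation}\label{eq:norm}
\E[\|\mb{Z}\|^q]=\cO(1)\quad\text{for every fixed }q\geq1.
\end{equation}

\section{Proof}
The proof has four parts. We set up the interpolation, bound all
cumulants along it, evaluate mean and variance, and deduce the Gaussian
limit.

\subsection{Constructing the Interpolation}
We first solve \eqref{eq:fix}. For $t_1,t_2\geq0$ we have
\begin{equation}\label{eq:psd}
\begin{split}
\mb{0}&\preceq\mb{K}\mb{N}^{-1}=[\mb{K}^{-1}+t_2\Trel]^{-1}\preceq\mb{K},\\
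\mb{0}&\preceq\mb{N}^{-1}\Trel
=\Trel^{1/2}[\mb{I}+t_2\Trel^{1/2}\mb{K}\Trel^{1/2}]^{-1}\Trel^{1/2}\preceq\Trel.
\end{split}
\end{equation}
So the equations for $s_1,s_2$ define nonnegative continuous functions
of $(t_1,t_2)$. Inserting them into the equations for $t_1,t_2$ yields
a continuous map from the quadrant into the rectangle
$[0,\rho\|\Ts\|]\times[0,\alpha\|\Rd\|\nd/\nr]$, which has a fixed
point by Brouwer's theorem. The equations for $(s_3,t_3)$ are those for
$(s_2,t_2)$ at $\rho=0$. Thus a nonnegative solution exists, and by the
same bounds every such solution is $\cO(1)$. We fix any one of them.

Put $(\theta_1,\theta_2,\theta_3,\theta_4)=(t_2,s_2,s_1\ns/n,t_1)$,
$\bm{\Theta}=\sum_j\theta_{\bar\jmath}\mb{P}_j$ and
\[
\mb{S}=\mr{diag}\Big(\alpha\Rd,\ \Trel,\ \Rr,\ \frac{\rho n}{\ns}\Ts\Big)^{1/2},
\qquad
\mb{D}=\begin{pmatrix}
\mb{I}&\mb{0}&\mb{0}&\mb{0}\\
\mb{0}&\mb{0}&\mb{I}&\mb{0}\\
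\mb{0}&-\mb{I}&\mb{I}&\mb{0}\\
\mb{0}&\mb{0}&\mb{0}&\mb{I}
\end{pmatrix}.
\]
For $\tau\in[0,1]$ and any matrix $\mb{X}$ of the form \eqref{eq:Z} we
define the following functions of $(\tau,\mb{X})$:
\begin{equation}\label{eq:M}
\mb{M}=\mb{D}+\mb{S}\big(\mb{X}+(1-\tau)\bm{\Theta}\big)\mb{S},\qquad
L=\ln\det\mb{M},\qquad\mb{G}=\mb{S}\mb{M}^{-1}\mb{S}.
\end{equation}
Unless other arguments are shown, they are evaluated at
$(\tau,\sqrt\tau\mb{Z})$.

We need two versions of these objects, built from the same $\mb{Z}$.
The superscript $(1)$ refers to the definitions above. The superscript
$(0)$ refers to $\rho=0$, in which case $t_1$ and $\bm{\Phi}_1$ vanish,
$(s_2,t_2,\bm{\Phi}_2,\bm{\Psi}_2)$ become
$(s_3,t_3,\bm{\Phi}_3,\bm{\Psi}_3)$, and $s_1$ is recomputed from
\eqref{eq:fix}. Statements without superscript hold for both versions.

\begin{lemma}\label{lem:M}
We have $\det\mb{M}>0$ and $\|\mb{M}^{-1}\|\leq2+(1+\|\mb{M}\|)^2$ for
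all $(\tau,\mb{X})$. Moreover, $I=L^{(1)}(1,\mb{Z})-L^{(0)}(1,\mb{Z})$.
\end{lemma}

\begin{IEEEproof}
The matrix has the form
\[
\mb{M}=\begin{pmatrix}
\mb{D}_1&\mb{B}&\mb{0}&\mb{0}\\
-\mb{B}^\mr{H}&\mb{D}_2&\mb{I}&\mb{0}\\
\mb{0}&-\mb{I}&\mb{D}_3&\mb{A}\\
\mb{0}&\mb{0}&-\mb{A}^\mr{H}&\mb{D}_4
\end{pmatrix},\qquad
\mb{D}_1,\mb{D}_3,\mb{D}_4\succeq\mb{I},\quad\mb{D}_2\succeq\mb{0}.
\]
Block elimination from the bottom gives
$\det\mb{M}=\prod_j\det\mb{C}_j$ with the positive definite pivots
\[
\mb{C}_4=\mb{D}_4,\quad
\mb{C}_3=\mb{D}_3+\mb{A}\mb{C}_4^{-1}\mb{A}^\mr{H},\quad
\mb{C}_2=\mb{D}_2+\mb{C}_3^{-1},\quad
\mb{C}_1=\mb{D}_1+\mb{B}\mb{C}_2^{-1}\mb{B}^\mr{H}.
\]
At $(1,\mb{Z})$ we have $\mb{A}=\sqrt{\rho/\ns}\,\mb{H}_1$,
$\mb{B}=\sqrt{\alpha/\nr}\,\mb{H}_2$, $\mb{C}_4=\mb{I}$ and
$\mb{C}_2=\mb{C}_3^{-1}$. Hence
$\det\mb{M}=\det(\mb{I}+\mb{B}[\mb{I}+\mb{A}\mb{A}^\mr{H}]\mb{B}^\mr{H})$,
which gives \eqref{eq:I}.

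For the norm bound, let $\mb{y}=\mb{M}\mb{z}$ and let $\hat{\mb{z}}$
consist of the blocks $\mb{z}_1,\mb{z}_3,\mb{z}_4$. The off-diagonal
part of $\mb{M}$ is skew-Hermitian, so
$\|\hat{\mb{z}}\|^2\leq\Re(\mb{z}^\mr{H}\mb{M}\mb{z})\leq\|\mb{z}\|\|\mb{y}\|$.
The third block row gives
$\|\mb{z}_2\|\leq\|\mb{y}\|+\|\mb{M}\|\|\hat{\mb{z}}\|$. Therefore
\[
\|\mb{z}\|\leq\|\mb{y}\|+(1+\|\mb{M}\|)\sqrt{\|\mb{z}\|\|\mb{y}\|}
\leq\|\mb{y}\|+\tfrac12\|\mb{z}\|+\tfrac12(1+\|\mb{M}\|)^2\|\mb{y}\|,
\]
and the bound follows.
\end{IEEEproof}

Since $\|\mb{M}\|=\cO(1+\|\mb{X}\|)$, the lemma shows that $L$,
$\mb{G}$ and their derivatives grow at most polynomially in $\mb{X}$,
so the Gaussian identities apply. Together with \eqref{eq:norm} it
shows that each moment of $\|\mb{G}\|$ and of $L/n$ is $\cO(1)$. This
and all later estimates are uniform in $\tau$.

At $\tau=0$ nothing is random. The matrix $\mb{M}$ then splits into
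$\mb{I}+\alpha s_2\Rd$, $\mb{I}+\rho s_1\Ts$ and a middle part with
determinant $\det\mb{N}$ and inverse
\[
\begin{pmatrix}t_2\Trel&\mb{I}\\-\mb{I}&\mb{K}\end{pmatrix}^{-1}
=\begin{pmatrix}\mb{K}\mb{N}^{-1}&-(\mb{N}^{-1})^\mr{H}\\
\mb{N}^{-1}&t_2\mb{N}^{-1}\Trel\end{pmatrix}.
\]
Consequently,
\begin{align}
L(0,\mb{0})&=\ln\det(\mb{I}+\alpha s_2\Rd)+\ln\det\mb{N}
+\ln\det(\mb{I}+\rho s_1\Ts),\label{eq:L0}\\
\mb{G}(0,\mb{0})&=\begin{pmatrix}
\bm{\Phi}_2&\mb{0}&\mb{0}&\mb{0}\\
\mb{0}&\bm{\Psi}_2&-\bm{\Xi}^\mr{H}&\mb{0}\\
\mb{0}&\bm{\Xi}&\bm{\Psi}_1&\mb{0}\\
\mb{0}&\mb{0}&\mb{0}&\frac{n}{\ns}\bm{\Phi}_1
\end{pmatrix}.\label{eq:G0}
\end{align}
The equations \eqref{eq:fix} thus say precisely that the four
quantities
\begin{equation}
\delta_j\triangleq\langle\mb{P}_j\mb{G}\rangle-\theta_j
\end{equation}
vanish at $\tau=0$.

Finally, we differentiate \eqref{eq:M} as a function of
$(\tau,\mb{X})$:
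\begin{equation}\label{eq:der}
\partial_{\mb{Z}'}L=\Tr\{\mb{G}\mb{Z}'\},\quad
\partial_{\mb{Z}'}\mb{G}=-\mb{G}\mb{Z}'\mb{G},\quad
\partial_\tau L=-\Tr\{\mb{G}\bm{\Theta}\},\quad
\partial_\tau\mb{G}=\mb{G}\bm{\Theta}\mb{G}.
\end{equation}
By \eqref{eq:wick},
$\E'[\mb{Z}'\mb{G}\mb{Z}']=-\bm{\Theta}-\sum_j\delta_{\bar\jmath}\mb{P}_j$.
This gives the two exact identities on which the proof rests:
\begin{align}
\cL\mb{G}&=\mb{G}\bm{\Theta}\mb{G}+\mb{G}\,\E'[\mb{Z}'\mb{G}\mb{Z}']\,\mb{G}
=-\sum_j\delta_{\bar\jmath}\,\mb{G}\mb{P}_j\mb{G},\label{eq:LG}\\
\cL L&=-\Tr\{\mb{G}\bm{\Theta}\}-\tfrac12\Tr\{\mb{G}\,\E'[\mb{Z}'\mb{G}\mb{Z}']\}
=n(\delta_1\delta_2+\delta_3\delta_4)-n(\theta_1\theta_2+\theta_3\theta_4).
\label{eq:LL}
\end{align}

\subsection{Bounding the Cumulants}
We introduce a class of random variables that is closed under the
recursion \eqref{eq:recursion}. Let $\mb{Z}_1,\mb{Z}_2,\ldots$ be
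independent copies of $\mb{Z}$. For a finitely supported real unit
vector $\mb{c}$, the matrix $\mb{Z}_\mb{c}=\sum_ic_i\mb{Z}_i$ is again
distributed like $\mb{Z}$. A \emph{word} of length $\ell$ is a product
of $\ell$ factors of the form $\mb{P}_j$ or
$\mb{G}^{(a)}(\tau,\sqrt\tau\mb{Z}_\mb{c})$, where $j$, $a$ and
$\mb{c}$ may change from factor to factor. A \emph{trace variable} is
either the unnormalized trace of a word or one of the variables
$L^{(a)}(\tau,\sqrt\tau\mb{Z}_\mb{c})$. The latter are assigned length
one.

\begin{lemma}\label{lem:cum}
For fixed $p,\ell\geq1$, all trace variables of length at most $\ell$
satisfy $\kappa_p(F_1,\ldots,F_p)=\cO(n^{2-p})$, uniformly in $\tau$
and in the unit vectors involved.
\end{lemma}

\begin{IEEEproof}
We use induction on $p$, for all $\ell$ at once. The case $p=1$ follows
from the moment bounds on $\|\mb{G}\|$ and $L/n$ and H\"older's
inequality.

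Let $p\geq2$. By \eqref{eq:der} and cyclicity of the trace, the
derivative of a trace variable with respect to $\mb{Z}_i$ in the
direction $\mb{Z}'$ is
$\sum_r\pm\sqrt\tau\,c_{r,i}\Tr\{\mb{W}_r\mb{Z}'\}$. The sum has one
term for each random factor, $\mb{c}_r$ is the unit vector of that
factor, and $\mb{W}_r$ is a word of length at most $\ell+1$ that does
not depend on $i$. Evaluating at $\mb{x}_\gamma$ replaces each
$\mb{Z}_i$ by $\gamma\mb{Z}_i+\sqrt{1-\gamma^2}\,\tilde{\mb{Z}}_i$ with
fresh copies $\tilde{\mb{Z}}_i$, and this turns words into words. Hence
\eqref{eq:wick} gives
\[
\Gamma_k=\frac{\tau}{n}\sum_{r,r',j}\pm(\mb{c}_r\cdot\mb{c}'_{r'})\,
\Tr\{\mb{P}_j\mb{W}_r\mb{P}_{\bar\jmath}\mb{W}'_{r'}\},
\]
where unprimed quantities stem from $F_1$ and primed ones from $F_k$.
This is a combination of at most $4\ell^2$ trace variables of length at
most $2\ell+4$, with coefficients of modulus at most $1/n$. By the
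induction hypothesis, \eqref{eq:recursion} is $n^{-1}\cO(n^{3-p})$.
\end{IEEEproof}

In particular, for words of bounded length we have
$\E\langle\mb{W}\rangle=\cO(1)$ and
\begin{equation}\label{eq:factor}
\E[\langle\mb{W}\rangle\langle\mb{W}'\rangle]
=\E\langle\mb{W}\rangle\,\E\langle\mb{W}'\rangle+\cO(n^{-2}).
\end{equation}

\subsection{Computing Mean and Variance}
\subsubsection{Mean}
By \eqref{eq:heat}, \eqref{eq:LG} and \eqref{eq:factor},
\[
\frac{d}{d\tau}\E[\delta_k]=-\sum_j\E[\delta_{\bar\jmath}]\,
\E\langle\mb{P}_k\mb{G}\mb{P}_j\mb{G}\rangle+\cO(n^{-2}).
\]
This linear system has bounded coefficients and starts at zero.
Gronwall's inequality gives
\begin{equation}\label{eq:delta}
\E[\delta_k]=\cO(n^{-2}),
\end{equation}
and then \eqref{eq:factor} gives $\E[\delta_j\delta_k]=\cO(n^{-2})$.
Integrating the expectation of \eqref{eq:LL} over $\tau$, we obtain
\[
\E[L(1,\mb{Z})]=L(0,\mb{0})-\nr s_2t_2-\ns s_1t_1+\cO(n^{-1}).
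\]
Inserting \eqref{eq:L0} and subtracting the version for $\rho=0$ proves
$\E[I]=\mu+\cO(n^{-1})$.

Uniqueness of the solution of \eqref{eq:fix} follows by \emph{enlarging
the arrays}. Given a channel, multiply all antenna numbers by $k$ and
replace each covariance matrix by its Kronecker product with
$\mb{I}_k$. This changes neither the equations \eqref{eq:fix} nor the
constants in $\cO(\cdot)$. By \eqref{eq:delta}, $\theta_j$ is the limit
of $\E\langle\mb{P}_j\mb{G}(1,\mb{Z})\rangle$ as $k\to\infty$. Since
$\mb{G}(1,\mb{Z})$ does not involve the chosen solution, there is only
one.

\subsubsection{Variance}
Fix $a,b\in\{0,1\}$ and put
$u_{jk}=\langle\mb{P}_j\mb{G}^{(a)}\mb{P}_k\mb{G}^{(b)}\rangle$. Let
$\mb{U}$ be the $4\times4$ matrix with entries $\E[u_{jk}]=\cO(1)$, let
$\mb{U}_0$ be its value at $\tau=0$, and let $\mb{J}$ be the $4\times4$
permutation matrix of $j\mapsto\bar\jmath$. By \eqref{eq:heat},
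\eqref{eq:product}, \eqref{eq:wick} and \eqref{eq:der},
\[
\frac{d}{d\tau}\Cov[L^{(a)},L^{(b)}]
=\Cov[\cL L^{(a)},L^{(b)}]+\Cov[L^{(a)},\cL L^{(b)}]-\Tr\{\mb{J}\mb{U}\}.
\]
In view of \eqref{eq:LL}, the first two terms on the right are sums of
expressions $n\Cov[\delta_j\delta_{\bar\jmath},L]$. By
\eqref{eq:three}, Lemma~\ref{lem:cum} and \eqref{eq:delta}, each of
these is $n[\cO(n^{-3})+\cO(n^{-2})\cO(n^{-1})]$. Thus
\begin{equation}\label{eq:dcov}
\frac{d}{d\tau}\Cov[L^{(a)},L^{(b)}]=-\Tr\{\mb{J}\mb{U}\}+\cO(n^{-2}).
\end{equation}

To find $\mb{U}$ we apply the product rule \eqref{eq:product} to
$u_{jk}$. By \eqref{eq:LG}, the terms in which $\cL$ acts on a single
factor have the form $-\delta_l\langle\mb{W}\rangle$. Their means are
$\cO(n^{-2})$ by \eqref{eq:factor} and \eqref{eq:delta}. By
\eqref{eq:wick}, the remaining term is
\[
\E'\big\langle\mb{P}_j\mb{G}^{(a)}\mb{Z}'\mb{G}^{(a)}\mb{P}_k
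\mb{G}^{(b)}\mb{Z}'\mb{G}^{(b)}\big\rangle=-\sum_lu_{jl}u_{\bar lk}.
\]
Using \eqref{eq:factor} once more, we arrive at the Riccati equation
\begin{equation}\label{eq:riccati}
\dot{\mb{U}}=-\mb{U}\mb{J}\mb{U}+\cO(n^{-2}).
\end{equation}
The matrix $\mb{Y}=\mb{U}(\mb{I}+\tau\mb{J}\mb{U}_0)-\mb{U}_0$ starts
at zero and satisfies $\dot{\mb{Y}}=-\mb{U}\mb{J}\mb{Y}+\cO(n^{-2})$.
By Gronwall's inequality, $\mb{Y}=\cO(n^{-2})$. The identity
\[
(\mb{I}-\tau\mb{J}\mb{U})(\mb{I}+\tau\mb{J}\mb{U}_0)=\mb{I}-\tau\mb{J}\mb{Y}
\]
now shows that, for large $n$, the matrix $\mb{I}+\tau\mb{J}\mb{U}_0$
has an inverse of norm $\cO(1)$ for all $\tau\in[0,1]$. The same then
holds for every $n$, because enlarging the arrays leaves $\mb{U}_0$
unchanged. Hence
\begin{equation}\label{eq:U}
\mb{U}=\mb{U}_0(\mb{I}+\tau\mb{J}\mb{U}_0)^{-1}+\cO(n^{-2}).
\end{equation}

By \eqref{eq:G0}, the only off-diagonal entries of $\mb{U}_0$ that can
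be nonzero are $u_{23}$ and $u_{32}$. So $\mb{J}+\tau\mb{U}_0$ is
tridiagonal. As $\mb{J}^2=\mb{I}$ and $\det\mb{J}=1$, we find, with all
$u_{jk}$ taken at time zero,
\begin{align}
\det(\mb{I}+\tau\mb{J}\mb{U}_0)
&=(1-\tau^2u_{11}u_{22})(1-\tau^2u_{33}u_{44})
-\tau^4u_{11}u_{23}u_{32}u_{44}\nonumber\\
&=\begin{cases}
(1-\tau^2v_{22})(1-\tau^2v_{11})-\tau^4w,&a=b=1,\\
1-\tau^2v_{33},&a=b=0,\\
1-\tau^2v_{23},&a\neq b.
\end{cases}\label{eq:det}
\end{align}
In the last two cases we used $u_{44}=0$. The determinant is real,
equals one at $\tau=0$ and never vanishes, so it is positive on
$[0,1]$. By \eqref{eq:U}, its logarithmic derivative is
$\Tr\{\mb{J}\mb{U}\}+\cO(n^{-2})$. Integrating \eqref{eq:dcov} yields
\begin{equation}
\Cov[L^{(a)}(1,\mb{Z}),L^{(b)}(1,\mb{Z})]
=-\ln\det(\mb{I}+\mb{J}\mb{U}_0)+\cO(n^{-2}).
\end{equation}
At $\tau=1$ the three cases of \eqref{eq:det} are $\Delta_1$,
$\Delta_2$ and $\Delta_3$. This proves $\Var[I]=\sigma^2+\cO(n^{-2})$.

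\subsection{Passing to the Gaussian Limit}
Since $I$ is a difference of two trace variables, its $p$th cumulant is
$\cO(n^{2-p})$ for every $p\geq1$ by Lemma~\ref{lem:cum}. This includes
the stated orders of mean and variance.

Next we bound $\sigma^2$ from below. Positivity of \eqref{eq:det} on
$[0,1]$ and $w\geq0$ imply $v_{11},v_{22},v_{33}<1$. The
Cauchy--Schwarz inequality gives $v_{23}\leq\sqrt{v_{22}v_{33}}$, so
$\Delta_3^2\geq(1-\sqrt{v_{22}v_{33}})^2\geq(1-v_{22})(1-v_{33})$.
Therefore
\begin{equation}\label{eq:lower}
\sigma^2\geq-\ln(1-v_{11})\geq v_{11}\geq\frac{\ns}{\nr}(s_1t_1)^2,
\end{equation}
where the last step uses Cauchy--Schwarz and \eqref{eq:fix}. As all
$s_i,t_i$ are $\cO(1)$, the definitions and \eqref{eq:psd} give
$\bm{\Phi}_1\succeq c\Ts$, $\bm{\Phi}_2\succeq c\Rd$ and
$\mb{N}^{-1}\Trel\succeq c\Trel$ with a constant $c>0$. Under the trace
conditions of the theorem, $t_1$, $t_2$, $s_1$ and hence $\sigma$ are
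thus bounded away from zero.

In any case $\sigma$ is bounded, so every subsequence of channels has a
further subsequence on which $\sigma$ tends to some $\sigma_*\geq0$.
Along it all cumulants of $I-\mu$, and hence all moments, tend to those
of $\sigma_*g$. A Gaussian law is determined by its moments, so
$I-\mu\to\sigma_*g$ in distribution. Both forms of asymptotic
Gaussianity follow, and Theorem~\ref{thm} is proven.
\hfill$\blacksquare$

\section{Comparison with Earlier Formulas}
\label{sec:comparison}
The formulas of Theorem~\ref{thm} agree with those of \cite{zhuang}.
Take their noise variances equal to one and
$(\mb{R}_1,\mb{T}_1,\mb{R}_2,\mb{T}_2)=(\alpha\Rd,\Trel,\Rr,\rho\Ts)$.
Their $\Delta_{V_1},\Delta_{V_2},\Delta_C$ then become
$\Delta_1,\Delta_2,\Delta_3$.

The replica calculation in \cite{wrw} is carried out for white channels
with $\ns=\nr=\nd$. In that case its outcome coincides with
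Theorem~\ref{thm} up to misprints, as the Appendix verifies for the
variance. The covariance matrices are inserted afterwards, and the
general statement printed in the December 2006 preprint needs three
amendments.
\begin{enumerate}
\item The printed equation for $s_2$ differs, even for white channels,
from the one derived in the proof there. The derived one is the white
case of \eqref{eq:fix}.

\item With this equation repaired, the printed mean is \eqref{eq:mean}
with $\Trel$ and $\Rd$ exchanged. This cannot be correct in general.
For equal antenna numbers and traces equal to $n$, its leading term for
small $\rho$ and $\alpha$ is $\rho\alpha\Tr\{\Rr\Rd\}$. That term can
change by an amount of order $n$ when $\Rd$ is conjugated by a unitary
matrix, whereas the law of $I$ does not change at all. The printed
variance also contains products of covariance matrices of different
terminals, and is to be replaced by \eqref{eq:var}.

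\item Normalizing the traces does not suffice for Gaussianity. Let
$\ns=\nr=\nd=n$ and let all four covariance matrices equal
$\mr{diag}(n,0,\ldots,0)$. With $g_i$ the upper left entry of
$\mb{H}_{w,i}$,
\[
I=\ln\left(1+\frac{\rho\alpha n^2|g_1g_2|^2}{1+\alpha n|g_2|^2}\right),
\]
so $I-\ln(\rho n)$ tends to the non-Gaussian variable $\ln|g_1|^2$. By
continuity, the same limit occurs for sufficiently close positive
definite matrices of trace $n$. This is why we assume bounded norms.
\end{enumerate}

\section{Conclusion}
We have proven the large array formulas for the mean and variance of
the mutual information of the correlated AF relay channel, together
with the decay of all higher cumulants, at the error orders predicted
by the replica method. The six fixed point equations enter as the
initial condition of an interpolation, so that Gronwall's inequality
takes the place of a stability analysis. The three determinants in the
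variance are three instances of the solution of one Riccati equation.

\appendices
\section{Reduction of the Replica Determinants}
This appendix is not used in the proof. The variance in \cite{wrw} has
the form \eqref{eq:var} with the determinants of three matrices
$\mb{V}_1,\mb{V}_2,\mb{V}_3$, of sizes $10$, $2$ and $4$, in place of
$\Delta_1,\Delta_2,\Delta_3$. We keep the notation $v_k^{(i)}$ for their
entries. Let all covariance matrices equal $\mb{I}_n$ and put
$N=1+t_2+t_1t_2$. Then $v_{ij}=s_is_jt_it_j$ and $w=t_1^2t_2^2/N^4$.

In $\mb{V}_1$, subtract row and column $3$ from rows and columns
$5,7,9$, and add rows and columns $6,8,10$ to row and column $4$. Each
of the rows and columns $5,7,9$ then has a single nonzero entry, and
expanding along them gives
\[
\det\mb{V}_1=-\det\begin{pmatrix}
t_1^2/n&1&0&0\\1&ns_1^2&0&\omega\\0&0&t_2^2/n&1\\0&\omega&1&\omega'
\end{pmatrix},
\]
where
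\begin{align*}
\omega&=v_3^{(1)}+v_4^{(1)}+2v_8^{(1)}=-n/N^2,\\
\omega'&=v_5^{(1)}+4v_6^{(1)}+v_7^{(1)}+4v_9^{(1)}+2v_{10}^{(1)}+4v_{11}^{(1)}
=n(1+t_1)^2/N^2=ns_2^2.
\end{align*}
Hence $\det\mb{V}_1=-\Delta_1$. Directly, $\det\mb{V}_2=-\Delta_2$, and
the two signs cancel in the product. Finally,
\[
\det\mb{V}_3=1-v_1^{(3)}\big(v_3^{(3)}+v_4^{(3)}-2v_2^{(3)}\big).
\]
This equals $\Delta_3=1-s_2s_3t_2t_3$ once a factor $\alpha$, missing
from the printed $v_2^{(3)}$, $v_3^{(3)}$ and $v_4^{(3)}$, is restored.

\end{document}
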